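\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Locally free precovers and a diagonal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sl\'avik and Trlifaj that the locally free modules attached to a non-$\sum$-pure-split tilting module do not form a precovering class. From an alleged precover we write down an explicit homomorphism that does not factorize through it. This replaces the cardinal arithmetic and the counting in Ext groups used in the earlier proofs. None of the additional hypotheses of the original theorem is needed, and one more elementary lemma gives the result over arbitrary rings.
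\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal L$ be a class of modules. A homomorphism $f : A \to N$ with $A \in \mathcal L$ is an \emph{$\mathcal L$-precover} of $N$ if all homomorphisms from modules in $\mathcal L$ to $N$ factorize through $f$. The class $\mathcal L$ is \emph{precovering} if every module has an $\mathcal L$-precover. The projective modules and the flat modules form precovering classes over any ring. The flat Mittag-Leffler modules, which lie between the two, need not. This was shown for abelian groups in \cite{EGPT}, and for all countable non-right perfect rings in \cite{BS}, building on \cite{SaT}.

Sl\'avik and Trlifaj placed these examples within tilting theory. Every tilting module $T$ determines a class $\mathcal L$ of locally free modules, and the choice $T = R$ gives the flat Mittag-Leffler ones. Their main theorem \cite[Theorem 5.1]{ST} says that $\mathcal L$ is not precovering when the ring is countable, $T$ is not $\sum$-pure-split, and $\mathcal L$ satisfies three further conditions (recalled before Theorem \ref{main}). The three conditions and the countability were later removed by Angeleri H\"ugel, \v Saroch and Trlifaj \cite[Theorem 4.3]{AST}.

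The shortest proof that we know of goes through \v Saroch's lemma \cite[Lemma 3.2]{Sa}: if $N$ is a Bass module, then each locally free precover $f : A \to N$ splits (see also the survey \cite{T}). Its proof has three ingredients. The first is a cardinal $\kappa$ with $\kappa^\omega = 2^\kappa \geq \card(\Ker f)$. The second is the tree module $L$ of \cite[\S 3]{ST}, which is built inside a direct product, and shown both to be locally free and to fit into an exact sequence $0 \to D \to L \to N^{(2^\kappa)} \to 0$ with $D$ generated by $\kappa$ elements. The third is a chase in a diagram of Ext groups, concluded by comparing $2^\kappa$ with $2^{2^\kappa}$.

\medskip
Our proof needs neither the cardinal, nor that exact sequence, nor the diagram. The idea is to use the homomorphisms into $A$ themselves as indices. Write $N$ as the cokernel of the usual telescope map $\partial : P \to P$. In Section 1, we glue together copies of $P$, one for each $a \in \Hom_R(P,A)$, by a single family of relations. The resulting module $L_A$ is locally free (Lemma \ref{locfree}), and every homomorphism $L_A \to A$, composed with $\partial$ on a suitable copy of $P$, returns the index of that copy (Lemma \ref{fixed}). In Section 2, Cantor's diagonal argument turns this into \v Saroch's lemma in a few lines (Theorem \ref{split}), and the theorem of Sl\'avik and Trlifaj follows (Theorem \ref{main}).

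Section 3 is not needed for that theorem. There we obtain the version for arbitrary rings (Theorem \ref{general}). In \cite[\S 3]{AST}, the required Bass module is found by means of elementary cogenerators, dense systems of strict stationary submodules, and an induction on cardinals. We find it by one computation with the map $\partial$.

The statements are thus known, and only the proofs are our contribution. Several ideas are borrowed. The module $L_A$ is a variant of the tree module, given by generators and relations, for the tree of all initial segments of the maps $P \to A$. Verifying local freeness one branch at a time is the method of \cite[Lemma 3.6]{ST}. The recursion in Lemma \ref{fixed} is the one behind Shelah's Easy Black Box, and black boxes were used in \cite{DHS} to prove the non-vanishing of Ext for $\aleph_k$-free abelian groups. Lemma \ref{bass} is the usual purification argument, also invoked in \cite{ST}. Section 3 combines the finite support argument of Bass (cf.\ \cite[28.2]{AF}) with a relative Mittag-Leffler condition in the sense of \cite{RG} and \cite{AH}; the relevance of such conditions to our problem is due to \cite{AST}.

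\section*{Preliminaries}

Throughout, $R$ is a ring with unit, and modules are right $R$-modules unless stated otherwise. For a class of modules $\mathcal C$, we put $\mathcal C^\perp = \Ker \Ext^1_R(\mathcal C,-)$ and ${}^\perp \mathcal C = \Ker \Ext^1_R(-,\mathcal C)$. A \emph{$\mathcal C$-filtration} of $M$ is a continuous well-ordered chain of submodules leading from $0$ to $M$ whose consecutive factors are isomorphic to modules in $\mathcal C$.

Let $\mathcal F$ be a class of countably presented modules. Following \cite{ST}, we call $M$ \emph{locally $\mathcal F$-free} if it has a set $\mathcal W$ of submodules such that
\begin{itemize}
\item[(S1)] each $W \in \mathcal W$ has an $\mathcal F$-filtration of countable length;
\item[(S2)] each countable subset of $M$ lies in some $W \in \mathcal W$;
\item[(S3)] $\mathcal W$ contains $0$ and the union of each countable chain of its elements.
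\end{itemize}
The class of these modules is denoted by $\mathcal L$. A \emph{Bass module} for $\mathcal F$ is the direct limit $N$ of a sequence
\begin{equation}\label{chain}
F_0 \overset{g_0}\longrightarrow F_1 \overset{g_1}\longrightarrow F_2 \overset{g_2}\longrightarrow \cdots \qquad (F_n \in \mathcal F).
\end{equation}

A module $T$ of finite projective dimension is \emph{tilting} if $\Ext^i_R(T,T^{(I)}) = 0$ for all $i \geq 1$ and all sets $I$, and $R$ has a finite coresolution by modules from $\Add T$, the class of direct summands of the modules $T^{(I)}$. It is \emph{$\sum$-pure-split} if all pure embeddings between modules from $\Add T$ split. The \emph{tilting cotorsion pair} of $T$ consists of $\mathcal B = \bigcap_{i \geq 1} \Ker \Ext^i_R(T,-)$ and $\mathcal A = {}^\perp \mathcal B$, so $\Add T \subseteq \mathcal A \cap \mathcal B$. Let $\mathcal S$ be the class of those modules in $\mathcal A$ that have a resolution by finitely generated projective modules, and put
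$$\mathcal Y = \Ker \Tor_1^R(\mathcal S,-), \qquad \bar{\mathcal A} = \Ker \Tor_1^R(-,\mathcal Y).$$
We will use three standard results, which belong to the background of \cite{ST} as well. None of them is needed before Lemma \ref{bass}.
\begin{itemize}
\item[(F1)] (Eklof Lemma, \cite[6.2]{GT}) Each module with an $\mathcal A$-filtration lies in $\mathcal A$.
\item[(F2)] (Finite type, \cite[13.46]{GT}) $\mathcal B = \mathcal S^\perp$.
\item[(F3)] (\cite[8.40]{GT}) $\bar{\mathcal A}$ is the class of all direct limits of modules from $\mathcal S$.
\end{itemize}
By (F2), $\mathcal B$ is closed under direct sums. Write $Y^+ = \Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$. From (F2) and the isomorphism $\Ext^1_R(M,Y^+) \cong \Tor_1^R(M,Y)^+$, we get $Y^+ \in \mathcal B$ for all $Y \in \mathcal Y$, and hence $\mathcal A \subseteq \bar{\mathcal A}$. Since Tor commutes with direct limits, and pure exact sequences are direct limits of split ones, $\bar{\mathcal A}$ is closed under direct limits, pure submodules and pure quotients.

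\section{Telescopes and locally $\mathcal F$-free modules}

Let $\mathcal F$ be any class of countably presented modules, and let $N$ be the Bass module given by (\ref{chain}). Put
$$P = \bigoplus_{i < \omega} F_i, \qquad P_n = \bigoplus_{i < n} F_i, \qquad Q_n = \bigoplus_{i \geq n} F_i.$$
Then $N$ has the telescope presentation
$$0 \longrightarrow P \overset{\partial}\longrightarrow P \overset{\pi}\longrightarrow N \longrightarrow 0, \qquad \partial(x) = x - g_i(x) \text{ for } x \in F_i.$$
The map $P_n \to P/Q_n \cong P_n$ induced by $\partial$ is unitriangular, hence bijective. So
\begin{equation}\label{decomp}
P = \partial(P_n) \oplus Q_n \quad \text{for each } n < \omega.
\end{equation}

\begin{definition}\label{glued}
Let $A$ be a module and $X = \Hom_R(P,A)$. For $a, b \in X$, we write $a \equiv_n b$ if $a$ and $b$ agree on $P_n$. We define $L_A$ as the quotient of $P^{(X)}$ by the relations
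\begin{equation}\label{rel}
e_a \partial (x) = e_b \partial (x) \qquad (n < \omega, \ x \in F_n, \ a \equiv_n b),
\end{equation}
where $e_a : P \to L_A$ denotes the map induced by the inclusion of the $a$th summand.
\end{definition}

Thus a homomorphism $h : L_A \to M$ is the same as a family of homomorphisms $h_a = he_a : P \to M$ $(a \in X)$ such that $h_a\partial$ and $h_b\partial$ agree on $F_n$ whenever $a \equiv_n b$.

\begin{lemma}\label{locfree}
The module $L_A$ is locally $\mathcal F$-free.
\end{lemma}
\begin{proof}
For $C \subseteq X$, let $W_C = \sum_{b \in C} e_b(P)$. Assume that $C$ is finite and $a \in X \setminus C$. Let $m < \omega$ be least such that no $b \in C$ satisfies $b \equiv_m a$. We claim that
$$W_{C \cup \{a\}} = W_C \oplus e_a(Q_m) \quad \text{and} \quad e_a(Q_m) \cong Q_m.$$
By the minimality of $m$ and (\ref{rel}), $e_a\partial(F_n) \subseteq W_C$ for all $n < m$. So (\ref{decomp}) gives $W_{C \cup \{a\}} = W_C + e_a(Q_m)$.

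Let $\rho : P \to Q_m$ be the projection along $\partial(P_m)$. For $b \in X$, put $h_b = \rho$ if $b \equiv_m a$, and $h_b = 0$ otherwise. This family respects (\ref{rel}): for $n < m$ every $h_b\partial$ vanishes on $F_n$, while for $n \geq m$, $b \equiv_n c$ implies $h_b = h_c$. The resulting map $h : L_A \to Q_m$ vanishes on $W_C$, and $he_a$ is the identity on $Q_m$. The claim follows.

Adding the elements of a countable set $C \subseteq X$ one by one, we see that $W_C$ is isomorphic to a countable direct sum of modules $Q_m$, and hence of modules $F_i$. So $\{ W_C \mid C \subseteq X \text{ countable} \}$ satisfies (S1). Conditions (S2) and (S3) are clear, since $W_\emptyset = 0$, $W_X = L_A$, and $C \mapsto W_C$ takes unions to sums.
\end{proof}

By (\ref{rel}), the restriction of $e_a\partial$ to $F_n$ depends only on the restriction of $a$ to the earlier summands $F_0, \dots, F_{n-1}$. This yields a fixed point:

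\begin{lemma}\label{fixed}
For each $\varphi \in \Hom_R(L_A,A)$, there is an $a \in X$ such that $\varphi e_a \partial = a$.
\end{lemma}
\begin{proof}
We define $a$ on $F_n$ by recursion on $n$. If $a$ is already defined on $P_n$, let $a_n \in X$ be its extension by zero on $Q_n$, and let $a$ be equal to $\varphi e_{a_n}\partial$ on $F_n$. In the end $a \equiv_n a_n$ for each $n$, so (\ref{rel}) gives $\varphi e_a \partial (x) = \varphi e_{a_n} \partial (x) = a(x)$ for all $x \in F_n$.
\end{proof}

\section{Bass modules and approximations}

We keep the notation of Section 1, and come to the diagonal argument.

\begin{theorem}\label{split}
Let $N$ be a Bass module for $\mathcal F$, and $f : A \to N$ a homomorphism through which all homomorphisms $L_A \to N$ factorize. Then $f$ is a split epimorphism. In particular, each $\mathcal L$-precover of $N$ splits.
\end{theorem}
\begin{proof}
Let $Z = \{ \psi\partial \mid \psi \in X, \ f\psi = 0 \} \subseteq X$. Since $\pi\partial = 0$, there is a homomorphism $p : L_A \to N$ such that
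$$p e_a = \begin{cases} \pi & \text{if } a \in Z, \\ 0 & \text{if } a \notin Z. \end{cases}$$
Write $p = f\varphi$, and use Lemma \ref{fixed} to find $a \in X$ with $a = \varphi e_a \partial$.

If $a \notin Z$, then $f\varphi e_a = 0$, so $\psi = \varphi e_a$ shows that $a \in Z$, which is absurd. Hence $a \in Z$. Therefore $f\varphi e_a = \pi$, and $a = \psi\partial$ for some $\psi$ with $f\psi = 0$. As $(\varphi e_a - \psi)\partial = 0$, we have $\varphi e_a - \psi = s\pi$ for some $s : N \to A$. Then $fs\pi = \pi$, so $fs = 1_N$.

The last assertion follows by Lemma \ref{locfree}.
\end{proof}

From now on, $T$ is a tilting module, the classes $\mathcal A$, $\mathcal B$, $\mathcal S$, $\mathcal Y$ and $\bar{\mathcal A}$ are as in the Preliminaries, and $\mathcal F$ consists of all countably presented modules in $\mathcal A$. Note that $\mathcal S \subseteq \mathcal F$. It remains to find a suitable Bass module.

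\begin{lemma}\label{bass}
Let $R$ be countable. If all Bass modules for $\mathcal S$ lie in $\mathcal A$, then $T$ is $\sum$-pure-split.
\end{lemma}
\begin{proof}
First we show that
\begin{equation}\label{step}\tag{$\ast$}
\text{each $0 \neq M \in \bar{\mathcal A}$ has a submodule $0 \neq N \in \mathcal A$ with $M/N \in \bar{\mathcal A}$.}
\end{equation}
As $R$ is countable, $M$ has a countable pure submodule $N \neq 0$. Then $N, M/N \in \bar{\mathcal A}$. By (F3), $N$ is the direct limit of a system of modules from $\mathcal S$. Since $N$ and all terms of the system are countable, $N$ is already the limit of a countable directed subsystem, and hence of a cofinal sequence in it. So $N$ is a Bass module for $\mathcal S$, and $N \in \mathcal A$.

The rest of the proof uses only (\ref{step}). Given $M \in \bar{\mathcal A}$, we apply (\ref{step}) repeatedly to build an $\mathcal A$-filtration $(M_\alpha)$ of $M$ with $M/M_\alpha \in \bar{\mathcal A}$ for all $\alpha$. The latter condition persists at limit ordinals, because $M/M_\alpha = \varinjlim_{\beta < \alpha} M/M_\beta$. By (F1), $M \in \mathcal A$, so $\bar{\mathcal A} = \mathcal A$. Now if $T_1 \subseteq T_2$ is a pure embedding in $\Add T$, then $T_2/T_1 \in \bar{\mathcal A} = \mathcal A$ and $T_1 \in \mathcal B$, so the embedding splits.
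\end{proof}

We arrive at \cite[Theorem 5.1]{ST}. There, it is assumed in addition that $\mathcal L$ consists of modules of projective dimension $\leq 1$, is closed under direct summands, and contains each submodule $K$ of a module $L \in \mathcal L$ with $L/K \in \bar{\mathcal A}$. We do not need these assumptions.

\begin{theorem}\label{main}
Let $T$ be a non-$\sum$-pure-split tilting module over a countable ring $R$. Then the locally $\mathcal F$-free modules do not form a precovering class.
\end{theorem}
\begin{proof}
Lemma \ref{bass} provides a Bass module $N$ for $\mathcal S$ with $N \notin \mathcal A$. Suppose that $f : A \to N$ is an $\mathcal L$-precover. By Theorem \ref{split}, $fs = 1_N$ for some $s : N \to A$. Since $N$ is countably generated, (S2), (S1) and (F1) show that $s(N)$ lies in a submodule $W \in \mathcal A$ of $A$. Then $f \restriction W$ is a split epimorphism onto $N$, so $N \in \mathcal A$, a contradiction.
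\end{proof}

\section{Approximations over uncountable rings}

The countability of $R$ was used only to verify (\ref{step}). Over an arbitrary ring, the following lemma takes the place of purification.

\begin{lemma}\label{ml}
Assume that all Bass modules for $\mathcal S$ lie in $\mathcal A$, and let $M = \varinjlim_{i \in I} S_i$ with $S_i \in \mathcal S$. Then for each $i \in I$ there is a $j \geq i$ such that, for all $Y \in \mathcal Y$, each element of $S_i \otimes_R Y$ that vanishes in $M \otimes_R Y$ vanishes already in $S_j \otimes_R Y$.
\end{lemma}
\begin{proof}
Suppose that this fails for $i = i_0$. Since tensor products commute with direct limits, we can recursively choose $Y_n \in \mathcal Y$, $z_n \in S_{i_0} \otimes_R Y_n$ and $i_{n+1} \geq i_n$ so that $z_n$ vanishes in $S_{i_{n+1}} \otimes_R Y_n$, but not in $S_{i_n} \otimes_R Y_n$.

Consider the telescope map $\partial : P \to P$ of the sequence $F_n = S_{i_n}$ $(n < \omega)$. Let $z_{nk}$ be the image of $z_n$ in $F_k \otimes_R Y_n$, and put $w_n = z_{n0} + \dots + z_{nn} \in P \otimes_R Y_n$. Then
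$$(\partial \otimes 1)(w_n) = z_{n0} - z_{n,n+1} = z_n.$$
Homomorphisms $h : P \to Y_n^+$ correspond to characters $\tilde h : P \otimes_R Y_n \to \mathbb Q/\mathbb Z$. As $z_{nn} \neq 0$, there is an $h_n : P \to Y_n^+$ which vanishes on all $F_k$ with $k \neq n$ and satisfies $\tilde h_n(w_n) \neq 0$. The $h_n$ are the components of a homomorphism from $P$ to $E = \bigoplus_{n < \omega} Y_n^+$.

We have $E \in \mathcal B$, and the cokernel of $\partial$ lies in $\mathcal A$ by assumption. So this homomorphism extends along $\partial$: there is a $\psi = (\psi_n) : P \to E$ with $\psi_n\partial = h_n$ for all $n$. Since $F_0$ is finitely generated, $\psi_n(F_0) = 0$ for some $n$. But then
$$\tilde h_n(w_n) = \tilde\psi_n\bigl((\partial \otimes 1)(w_n)\bigr) = \tilde\psi_n(z_n) = 0,$$
a contradiction.
\end{proof}

We can now recover the non-existence part of \cite[Theorem 4.3]{AST}:

\begin{theorem}\label{general}
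Lemma \ref{bass} and Theorem \ref{main} hold for every ring $R$.
\end{theorem}
\begin{proof}
It suffices to prove (\ref{step}), assuming that all Bass modules for $\mathcal S$ lie in $\mathcal A$. Let $0 \neq M \in \bar{\mathcal A}$. By (F3), $M = \varinjlim_{i \in I} S_i$ with $S_i \in \mathcal S$. Choose $i_0$ so that $S_{i_0} \to M$ is non-zero, and let $i_{n+1}$ be an index provided by Lemma \ref{ml} for $i_n$. Then $N = \varinjlim_{n < \omega} S_{i_n} \in \mathcal A$, the canonical map $u : N \to M$ is non-zero, and $u \otimes_R Y$ is injective for all $Y \in \mathcal Y$. Taking $Y = R$, we may view $N$ as a submodule of $M$. For each $Y \in \mathcal Y$, the exact sequence
$$0 = \Tor_1^R(M,Y) \longrightarrow \Tor_1^R(M/N,Y) \longrightarrow N \otimes_R Y \longrightarrow M \otimes_R Y$$
gives $\Tor_1^R(M/N,Y) = 0$. So $M/N \in \bar{\mathcal A}$.
\end{proof}

The two principal applications in \cite[\S 5]{ST} follow, in the general form given in \cite{Sa} and \cite{AST}.

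\begin{corollary}
If $R$ is not right perfect, then the flat Mittag-Leffler modules do not form a precovering class.
\end{corollary}
\begin{proof}
The tilting module $T = R$ is not $\sum$-pure-split by Bass' theorem \cite[\S 28]{AF}, and the corresponding class $\mathcal L$ consists of the flat Mittag-Leffler modules by \cite[2.10]{HT}.
\end{proof}

\begin{corollary}
Over a hereditary artin algebra of infinite representation type, the locally Baer modules do not form a precovering class.
\end{corollary}
\begin{proof}
These modules form the class $\mathcal L$ for the Lukas tilting module, which is not $\sum$-pure-split (see \cite{AKT} and \cite[\S 7]{AST}).
\end{proof}

\begin{remark}
Theorem \ref{split} does not require $A \in \mathcal L$, so it also contains the counting lemma \cite[Lemma 4.1]{ST}, on which the non-deconstructibility results of \cite[\S 4]{ST} rest. Indeed, let $K \in \mathcal L^\perp$ and let $N$ be a Bass module for $\mathcal F$. For any exact sequence $0 \to K \to A \to N \to 0$, we have $\Ext^1_R(L_A,K) = 0$, so all maps $L_A \to N$ lift to $A$, and the sequence splits. Thus $\Ext^1_R(N,K) = 0$.
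\end{remark}

\end{document}
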